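\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\f}{{\boldsymbol{f}}}
\newcommand{\g}{{\boldsymbol{g}}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Prep}{\operatorname{Prep}}
\newcommand{\Gal}{\operatorname{Gal}}

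\begin{document}

\title[Small points for sequences of rational maps]{The dynamical Bogomolov problem for sequences of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the subvarieties of $(\PP^1)^N$ with dense small points for non-exceptional sequences drawn from a finite set of rational maps. We deduce a bound of the correct order for the number of common preperiodic points of two elements of a finitely generated semigroup without exceptional maps.
\end{abstract}

\maketitle

\section*{Introduction}
\renewcommand{\theTheorem}{\Alph{Theorem}}

The dynamical Bogomolov conjecture of Zhang \cite{Zh,Zh2} asks which subvarieties contain a dense set of points of small canonical height. For split endomorphisms of $(\PP^1)^N$ it was settled by Ghioca--Nguyen--Ye \cite{GNY1,GNY2}; see Mavraki--Schmidt \cite{MS} for maps of different degrees. Canonical heights also exist when the map is allowed to change at each step (Kawaguchi \cite{Ka}), and heights of this kind have been used to study semigroups of rational maps (Bell--Huang--Peng--Tucker \cite{BHPT}, Beaumont \cite{Be}). As far as we know, the Bogomolov problem for these heights has remained open.

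In this paper, we solve it on $(\PP^1)^N$ for all sequences drawn from a finite set of maps, apart from the sequences that come from algebraic groups. Since the space of sequences is compact, we also obtain uniform statements about the elements of a semigroup, whose degrees are unbounded.

Let $\calG$ be a finite set of rational maps of degree at least $2$ over a number field $K$, and let $\Omega$ be the set of sequences $\f=(f_i)_{i\geq1}$ in $\calG$. We put
\[
f_{[n]}=f_n\circ\cdots\circ f_1,\qquad d_n(\f)=\deg f_{[n]},\qquad
\hh_\f=\lim_{n\to\infty}\frac{h\circ f_{[n]}}{d_n(\f)},
\]
where $h$ is the Weil height. We call $\f$ \emph{exceptional} if there are Euclidean orbifold structures $O_n$ on $\PP^1$ such that $f_{n+1}:O_n\to O_{n+1}$ is a covering for all large $n$ (see \S\ref{sec:prelim}). A constant sequence is exceptional exactly when its map is exceptional in the usual sense, that is, a Latt\`es map or a conjugate of $z^{\pm e}$ or of $\pm$ a Chebyshev polynomial.

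By a \emph{curve} we mean an irreducible curve $C\subset\PP^1\times\PP^1$ over $\Kb$ which is not a fiber of either projection. The degrees of its two projections are denoted by $a(C)$ and $b(C)$. Given $\f,\g\in\Omega$, we set
\[
C_{n,m}=(f_{[n]}\times g_{[m]})(C),\qquad
\Delta(C)=\sup_{n,m}\deg\,(C\to C_{n,m}).
\]
After some preparation in \S\S\ref{sec:prelim}--\ref{sec:curves1}, we prove the following theorem in \S\ref{sec:curves2}.

\begin{Theorem}[cf. Theorem~\ref{thm:curves}]\label{thm:A}
Suppose that $\f$ and $\g$ are not both exceptional. For a curve $C$, the following are equivalent\textup{:}
\begin{enumerate}
\item[(i)] for every $\varepsilon>0$, infinitely many $(x,y)\in C(\Kb)$ satisfy $\hh_\f(x)+\hh_\g(y)\leq\varepsilon$\textup{;}
\item[(ii)] $b(C)\,\hh_\f(x)=a(C)\,\hh_\g(y)$ for all $(x,y)\in C(\Kb)$\textup{;}
\item[(iii)] there are $n_j,m_j\to\infty$ such that $C_{n_j,m_j}$ is independent of $j$\textup{;}
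\item[(iv)] $\Delta(C)=\infty$.
\end{enumerate}
\end{Theorem}

Recurrence in (iii) takes the place of preperiodicity. It may happen that (i) holds while no choice of $m(n)$ makes the set $\{C_{n,m(n)}\}$ finite (Example~\ref{eg:recurrent}).

In \S\ref{sec:uniform}, we show that $\Delta(C)$ controls the number of small points when it is finite.

\begin{Theorem}[cf. Theorem~\ref{thm:uniform}]
Suppose that the semigroup generated by $\calG$ contains no exceptional map, and let $e\geq1$. There are $\varepsilon,B>0$ such that, for all $\f,\g\in\Omega$ and every curve $C$ over $K$ with $a(C),b(C)\leq e$ and $\Delta(C)<\infty$,
\[
\#\Bigl\{(x,y)\in C(\Kb)\;\Bigm|\;\hh_\f(x)+\hh_\g(y)\leq\frac{\varepsilon}{\Delta(C)}\Bigr\}\leq B\,\Delta(C).
\]
\end{Theorem}

For rational maps $F$ and $G$, let $\Delta(F,G)$ be the supremum of $\deg H$ over all decompositions $F^n=U\circ H$, $G^m=V\circ H$ of their iterates. Taking $C$ to be the diagonal, we get the following corollary.

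\begin{Corollary}[cf. Corollary~\ref{cor:prep}]\label{cor:C}
Let $\Gamma$ be a semigroup generated by finitely many rational maps of degree at least $2$ over $\overline{\QQ}$, and suppose that it contains no exceptional map. There is a constant $B$ such that, for all $F,G\in\Gamma$ with $\Prep(F)\neq\Prep(G)$,
\[
\#\bigl(\Prep(F)\cap\Prep(G)\bigr)\leq B\,\Delta(F,G)<\infty .
\]
\end{Corollary}

The intersection is finite by Baker--DeMarco \cite{BD} and Yuan--Zhang \cite{YZ}. DeMarco--Krieger--Ye \cite{DKY} conjectured a uniform bound for maps of a given degree, and results of this type are proved in \cite{MS,DM,Ga,GY,JY}. Those results let the coefficients vary, but their constants depend on the degrees. In Corollary~\ref{cor:C} the degrees of $F$ and $G$ do not appear, and the linear dependence on $\Delta(F,G)$ is best possible (Example~\ref{eg:sharp}). Our constant $B$ depends on $\Gamma$ and is obtained by compactness.

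Finally, in \S\ref{sec:higher} we treat subvarieties of any dimension.

\begin{Theorem}[cf. Theorem~\ref{thm:higher}]
Let $\f^1,\ldots,\f^N\in\Omega$ be non-exceptional. An irreducible subvariety $X\subset(\PP^1)^N$ has dense small points for $\sum_i\hh_{\f^i}(x_i)$ if and only if there is a set $I$ of indices such that the $x_i$ $(i\in I)$ are algebraically independent on $X$, and every other coordinate $x_j$ is either a constant of height zero, or is related to some $x_i$ $(i\in I)$ by a curve satisfying the conditions of Theorem~\ref{thm:A}.
\end{Theorem}

As in \cite{GNY1,GNY2}, small points yield local symmetries of an equilibrium measure. For a single map one concludes by Levin's theorem \cite{Le} (see also Levin--Przytycki \cite{LP}), whose proof rests on repelling periodic points. A sequence need not have periodic points, and it may agree with exceptional sequences on arbitrarily long stretches. We therefore use arithmetic a second time. If a curve of large degree satisfies (i), then its fibers over small points are large sets of small points, and so they are equidistributed. In the limit, the local symmetries act \emph{transitively} on a piece of the Julia set, and this forces the sequence to become exceptional after a bounded number of steps.

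\renewcommand{\theTheorem}{\arabic{section}.\arabic{Theorem}}

\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation and collect the facts that we use on heights, measures and orbifolds.

We fix an embedding $\Kb\subset\CC$, and let $v_0$ be the corresponding place of $K$. For a place $v$, we put $n_v=[K_v:\QQ_v]/[K:\QQ]$, and $\Vert\cdot\Vert_v$ denotes the maximum norm on $\CC_v^2$. Let $d$ be the largest degree of a map in $\calG$. We give $\Omega$ the product topology, for which it is compact, and write $S$ for the shift.

We recall the construction of \cite[\S2, \S6]{Ka}; over $\CC$ see also Forn{\ae}ss--Weickert \cite{FW}. For each $\phi\in\calG$ we choose a homogeneous lift $\widetilde\phi$ over $K$. There are $c_v\geq0$, zero for almost all $v$, such that
$\bigl|(\deg\phi)^{-1}\log\Vert\widetilde\phi(X)\Vert_v-\log\Vert X\Vert_v\bigr|\leq c_v$. Hence
\[
G_{\f,v}(X)=\lim_{n\to\infty}\frac{1}{d_n(\f)}\log\Vert\widetilde f_n\circ\cdots\circ\widetilde f_1(X)\Vert_v
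\]
converges uniformly in $X\neq0$ and in $\f$, and differs from $\log\Vert X\Vert_v$ by at most $2c_v$. The height $\hh_\f$ is the weighted sum of these local terms. It is non-negative, and there is a constant $c_0$ with
\begin{equation}\label{eqn:height}
|\hh_\f-h|\leq c_0,\qquad \hh_{S^n\f}\circ f_{[n]}=d_n(\f)\,\hh_\f .
\end{equation}
If $\f^j\to\f$, then $G_{\f^j,v}\to G_{\f,v}$ and $\hh_{\f^j}\to\hh_\f$ uniformly. Taking preimages of roots of unity in \eqref{eqn:height}, we see that $\{\hh_\f\leq\varepsilon\}$ is infinite for every $\varepsilon>0$.

Let $\mu_\f$ be the probability measure on $\PP^1(\CC)$ with potential $G_{\f,v_0}$, and let $J_\f$ be its support. The potential is continuous, so $\mu_\f$ has no atoms. We have
\begin{equation}\label{eqn:measure}
f_{[n]}^*\mu_{S^n\f}=d_n(\f)\,\mu_\f .
\end{equation}
We write $B(x,r)$ for an open spherical disc.

\begin{Lemma}\label{lem:measure}
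\begin{enumerate}
\item[(1)] If $\f^j\to\f$, and if holomorphic maps $\sigma_j$ from a domain to $\PP^1$ converge locally uniformly to $\sigma$, then $\sigma_j^*\mu_{\f^j}\to\sigma^*\mu_\f$ weakly. \textup{(}The pull-back by a constant map is zero.\textup{)}
\item[(2)] As $r\to0$, the mass $\mu_\f(B(x,r))$ tends to $0$ uniformly in $\f$ and $x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1) the local potentials converge uniformly. If (2) failed, then by compactness and (1) some $\mu_\f$ would have an atom.
\end{proof}

The functions $G_{\f,v}$ define an adelic line bundle $\overline{L}_\f$ with underlying bundle $\mathcal O(1)$, height $\hh_\f$, and curvature $\mu_\f$ at $v_0$. It is nef, being a limit of normalized pull-backs of the standard one (cf. \cite[\S5]{Ka}). Intersection numbers of nef adelic line bundles are non-negative. We say that a variety has \emph{dense small points} if, for every $\varepsilon>0$, its points of height at most $\varepsilon$ are Zariski dense.

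\begin{Theorem}\label{thm:known}
Let $X$ be a geometrically integral projective variety of dimension $n$ over a number field, and $\overline L$ a nef adelic line bundle on $X$ with $L$ ample.
\begin{enumerate}
\item[(1)] \textup{(\cite[Theorem~1.10]{Zh})} If $X$ has dense small points for $\overline L$, then $\overline L^{\,n+1}=0$.
\item[(2)] \textup{(\cite[Theorem~3.1]{Yu})} In that case, the Galois orbits of a generic sequence of points whose heights tend to $0$ are equidistributed in $X(\CC)$ with respect to $c_1(\overline L)^n/L^n$.
\item[(3)] \textup{(\cite[Theorem~1.3]{YZ})} Suppose that $X$ is a smooth curve. If $\overline M$ is a difference of nef adelic line bundles with $\deg M=0$ and $\overline M^{\,2}=0$, then a positive multiple of $\overline M$ comes from the base field. In particular, its height is constant and its curvature is zero.
\end{enumerate}
\end{Theorem}

A \emph{Euclidean orbifold} is a function $O:\PP^1(\CC)\to\{1,2,\ldots,\infty\}$ whose values other than $1$ form one of the lists
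\[
(\infty,\infty),\ (2,2,\infty),\ (2,2,2,2),\ (3,3,3),\ (2,4,4),\ (2,3,6).
\]
These are the genus zero quotients of $\CC$ by infinite discrete groups of orientation preserving motions. A rational map $\phi$ is a \emph{covering} $O\to O'$ if $O'(\phi(z))=O(z)\deg_z\phi$ for all $z$. The exceptional maps are the self-coverings of degree at least $2$ of Euclidean orbifolds (see \cite{Mi}). We call a word $(f_1,\ldots,f_L)$ \emph{flat} if there are Euclidean orbifolds $O_0,\ldots,O_L$ such that each $f_i:O_{i-1}\to O_i$ is a covering.

\begin{Lemma}\label{lem:flat}
\begin{enumerate}
\item[(1)] If $(f_{n+1},\ldots,f_{n+6})$ is flat for all large $n$, then $\f$ is exceptional.
\item[(2)] If the semigroup generated by $\calG$ contains no exceptional map, then there is $L$ such that no word of length $L$ is flat.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first note that a covering $\phi:O\to O'$ of degree at least $2^5$ determines $O'$. Indeed, let $e(w)$ be the largest local degree of $\phi$ over $w$. If $O'(w)=\infty$, then $w$ has at most two preimages, so $e(w)>6$. Otherwise all local degrees over $w$ divide $O'(w)\leq6$. Then $w$ has more than four preimages, one of which has $O(z)=1$, so $e(w)=O'(w)$.

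Thus, in a flat word, $O_i$ for $i\geq5$ depends only on $f_{i-4},\ldots,f_i$. In (1), let $O_n$ be the orbifold determined by $f_{n-4},\ldots,f_n$. The flatness of $(f_{n-4},\ldots,f_{n+1})$ shows that $f_{n+1}:O_n\to O_{n+1}$ is a covering. In (2), a sufficiently long flat word contains two equal subwords of length $5$, ending at places $i<i'$. Then $O_i=O_{i'}$, and $f_{i'}\circ\cdots\circ f_{i+1}$ is exceptional.
\end{proof}

\section{Equidistribution of finite sets}\label{sec:equi}

In this section, we show that when Galois permutes a family of large sets of small points, most members of the family are equidistributed. We follow the energy method of Baker--Rumely \cite{BR} and Favre--Rivera-Letelier \cite{FR}.

We put
\[
r_v(\f)=\sum_{i\geq1}\frac{\log|\Res\widetilde f_i|_v}{d_{i-1}(\f)(\deg f_i)^2},
\]
and, for points $x,y$ with lifts $X,Y$,
\[
\kappa_{\f,v}(x,y)=-\log|X\wedge Y|_v+G_{\f,v}(X)+G_{\f,v}(Y)-r_v(\f).
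\]
The product formula gives $\sum_vn_vr_v(\f)=0$. For a set $Y$ of $k\geq2$ points, we set
\[
E_{\f,v}(Y)=\frac1{k^2}\sum_{y,y'\in Y,\ y\neq y'}\kappa_{\f,v}(y,y').
\]
For a single map the next lemma is due to Baker \cite{Ba}, whose determinant argument we adapt.

\begin{Lemma}\label{lem:baker}
There are $C_v\geq0$, independent of $\f$ and zero for almost all $v$, such that $E_{\f,v}(Y)\geq-C_v(\log k)/k$ for every set $Y\subset\PP^1(\CC_v)$ of $k\geq2$ points.
\end{Lemma}

\begin{proof}
The implied constants below depend only on $v$ and the chosen lifts, and they vanish for almost all $v$. Let $V_k$ be the space of binary forms of degree $k-1$. For a form $P$ we put $\Vert P\Vert_\f=\sup_X|P(X)|_v\exp(-\deg P\cdot G_{\f,v}(X))$. We define
\[
\beta(\f,k)=\frac{k^2}{2}r_v(\f)+\inf\Bigl(\sum_{i=1}^k\log\Vert P_i\Vert_\f-\log|\det(P_1,\ldots,P_k)|_v\Bigr),
\]
where $P_1,\ldots,P_k$ runs over the bases of $V_k$, and the determinant is taken with respect to the monomials.

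\begin{Claim}
$\beta(\f,k)\leq O(k\log 2k)$.
\end{Claim}

For $k\leq d$ we take the monomials. For $k>d$, we write $k=eM+s$ with $e=\deg f_1$ and $0\leq s<e$, and consider the map
\[
V_e\otimes V_M\to V_{eM},\qquad A\otimes Q\mapsto A\cdot(Q\circ\widetilde f_1).
\]
It is bijective for any pair of forms $\widetilde f_1$ of degree $e$ with non-zero resultant. Indeed, the polynomial ring is then free over the subring generated by the pair, the degrees of a basis are given by $(1+t+\cdots+t^{e-1})^2$, and the basis elements of degree $\equiv-1\pmod e$ form a basis of $V_e$. The determinant of the map is therefore a constant times a power of the resultant. By counting degrees and testing on $(X_0^e,X_1^e)$, it equals $\pm(\Res\widetilde f_1)^{M(M-1)/2}$.

Given a basis $Q_1,\ldots,Q_M$ of $V_M$, we take the forms $X_0^sA\cdot(Q_i\circ\widetilde f_1)$, with $A$ a monomial of degree $e-1$, together with the $s$ monomials of degree $k-1$ not divisible by $X_0^s$. They form a basis of $V_k$ with determinant $\pm(\Res\widetilde f_1)^{M(M-1)/2}\det(Q_i)^e$. We have $\Vert Q\circ\widetilde f_1\Vert_\f=\Vert Q\Vert_{S\f}$, and a monomial of degree $t$ has norm at most $\exp(2c_vt)$. Since
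$r_v(\f)=e^{-2}\log|\Res\widetilde f_1|_v+e^{-1}r_v(S\f)$, we obtain
\[
\beta(\f,k)\leq e\,\beta(S\f,M)+O(k).
\]
The claim follows by induction, because $eM\leq k$ and $M\leq k/2$.

Now let $Y_1,\ldots,Y_k$ be lifts of the points of $Y$. We have
$\det(P_i(Y_j))=\pm\det(P_1,\ldots,P_k)\prod_{i<j}Y_i\wedge Y_j$. Expanding the left-hand side gives
\[
k^2E_{\f,v}(Y)\geq-2\beta(\f,k)+k\,r_v(\f)-2\log k!,
\]
where the last term is omitted if $v$ is finite. This proves the lemma.
\end{proof}

We write $[Y]$ for the uniform probability measure on a finite set $Y$.

\begin{Proposition}\label{prop:equi}
Let $\f^j\to\f$. For each $j$, let $Z_j$ be a non-empty finite $\Gal(\Kb/K)$-set, and $(Y_z)_{z\in Z_j}$ a Galois equivariant family of subsets of $\PP^1(\Kb)$, each with $k_j$ elements. Suppose that $k_j\to\infty$, and that the maximum of $\hh_{\f^j}$ on these sets tends to $0$. Then, for every weak neighborhood $U$ of $\mu_\f$, the proportion of $z\in Z_j$ with $[Y_z]\in U$ tends to $1$.
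\end{Proposition}

\begin{proof}
We extend each place $v$ to $\Kb$. By equivariance, the average of $E_{\f^j,v}(Y_z)$ over $z$ does not depend on the extension. By the product formula,
\[
\sum_vn_v\frac1{\#Z_j}\sum_{z}E_{\f^j,v}(Y_z)\leq2\max_z\max_{y\in Y_z}\hh_{\f^j}(y).
\]
By Lemma~\ref{lem:baker}, the average of the non-negative numbers $E_{\f^j,v_0}(Y_z)+C_{v_0}(\log k_j)/k_j$ tends to $0$. So it suffices to show that $\rho=\mu_\f$ whenever $\rho$ is a limit of measures $[Y_{z_j}]$ with $\limsup E_{\f^j,v_0}(Y_{z_j})\leq0$.

We put $I(\rho)=\iint\kappa_{\f,v_0}\,d\rho\,d\rho$. For each $M>0$, the continuous kernels $\min(\kappa_{\f^j,v_0},M)$ converge uniformly, and the diagonal contributes $M/k_j$. Letting $j$ and then $M$ tend to infinity, we get $I(\rho)\leq0$. Integrating Lemma~\ref{lem:baker} against $\mu_\f^{\otimes k}$ and letting $k\to\infty$, we get $I(\mu_\f)\geq0$. The function $\int\kappa_{\f,v_0}(\cdot,y)\,d\mu_\f(y)$ is harmonic on the sphere, hence constant. Thus $I(\rho-\mu_\f)=I(\rho)-I(\mu_\f)\leq0$. Since logarithmic energy is positive definite on measures of total mass zero, $\rho=\mu_\f$.
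\end{proof}

\section{Homogeneous sequences}\label{sec:homog}

In this section, we show that a sequence is exceptional if its measure has a transitive family of local symmetries.

\begin{Definition}
Let $\eta>0$. We say that $\f$ is \emph{$\eta$-homogeneous} if there are a coordinate $z$, obtained by rotating the sphere, and a number $\rho\in[\eta,1]$ with the following properties:
\begin{enumerate}
\item[(i)] $\mu_\f(\{|z|\leq\rho\})\geq\eta$;
\item[(ii)] for all $x,x'\in J_\f\cap\{|z|<2\rho\}$, there is an injective holomorphic map $\tau:\{|z-x|<\eta\}\to\{|z|<3\}$ with $\tau(x)=x'$, $|\tau'(x)|\geq\eta$ and $\tau^*\mu_\f=\mu_\f$.
\end{enumerate}
\end{Definition}

The deck transformation argument in the next lemma is familiar from the characterizations of exceptional maps (cf. \cite{Le}, \cite{Ma}).

\begin{Lemma}\label{lem:deck}
Let $\Psi$ be a non-constant meromorphic function on $\CC$, and put $m=\Psi^*\mu_\f$. Suppose that the group $\calA$ of complex affine maps preserving $m$ is transitive on $\Supp m$. Then $(f_1,\ldots,f_L)$ is flat for every $L$.
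\end{Lemma}

\begin{proof}
The measure $m$ is non-zero, locally finite and without atoms. Such a measure is not preserved by an affine contraction, so $\calA$ is a closed group of motions. Now $\Supp m$ is a countable union of closed orbits of the identity component of $\calA$. By Baire's theorem and transitivity, each of these orbits is open in $\Supp m$, and so it is not a point. Thus $\Supp m$ is the plane, a locally finite union of parallel lines, or a circle, and on each component $m$ is a multiple of area or of length. In the case of a circle with center $p$, we replace $\Psi(\zeta)$ by $\Psi(p+e^{i\zeta})$. We may therefore assume that $m$ is of one of the first two kinds. In particular, its total mass is infinite.

We fix $n\geq0$ and put $\Theta=f_{[n]}\circ\Psi$, so that $\Theta^*\mu_{S^n\f}=d_n(\f)m$. Let $\Gamma_n$ be the group of affine maps $\gamma$ with $\Theta\circ\gamma=\Theta$. It preserves $m$, so it consists of motions, and it is discrete because $\Theta$ is not constant.

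Let $w\in J_{S^n\f}$ be a point which is not a critical value of $\Theta$; there are uncountably many such points. For $\alpha,\beta\in\Theta^{-1}(w)\subset\Supp m$, there is a germ $\gamma$ with $\gamma(\alpha)=\beta$ and $\Theta\circ\gamma=\Theta$. It preserves $m$. Hence either $|\gamma'|=1$ near $\alpha$, or $\gamma'$ is constant along a segment. In both cases $\gamma$ is affine, and so $\gamma\in\Gamma_n$.

It follows that the induced map $\CC/\Gamma_n\to\PP^1$ has at most one point over each such $w$. The surface $\CC/\Gamma_n$ is a compact surface with at most two punctures. By Picard's theorem, the map extends over the punctures, and the extension has degree one. The group $\Gamma_n$ is infinite, because $m$ has infinite mass. So $\Theta$ is the universal covering of a Euclidean orbifold $O_n$. Finally, $f_{n+1}$ is induced by the inclusion $\Gamma_n\subset\Gamma_{n+1}$, which has finite index. Hence it is a covering $O_n\to O_{n+1}$.
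\end{proof}

\begin{Proposition}\label{prop:zoom}
Given $\eta>0$ and $L\geq1$, there is $T_0$ such that $(f_{T+1},\ldots,f_{T+L})$ is flat for every $\eta$-homogeneous $\f$ and every $T\geq T_0$. In particular, an $\eta$-homogeneous sequence is exceptional.
\end{Proposition}

\begin{proof}
Suppose that there are counterexamples $(\f^j,T_j)$ with $T_j\to\infty$. We may assume that the radii $\rho_j$ converge to $\rho$, and that $S^{T_j}\f^j$ converges to some $\f^\infty$. Then the first $L$ terms of $\f^\infty$ do not form a flat word.

Let $H_j$ be the map $f^j_{[T_j]}$, written in the rotated coordinate on the source. By \eqref{eqn:measure}, the measure $H_j^*\mu_{S^{T_j}\f^j}$ has mass at least $2^{T_j}\eta$ on $\{|z|\leq\rho_j\}$. By Lemma~\ref{lem:measure}(1), the family $\{H_j\}$ is not normal on $\{|z|<3\rho/2\}$. By Zalcman's lemma \cite{Za}, after passing to a subsequence, there are points $z_j$ in this disc and numbers $s_j\to0$ such that
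\[
\Psi_j(\zeta)=H_j(z_j+s_j\zeta)
\]
converges locally uniformly on $\CC$ to a non-constant meromorphic function $\Psi$. The measure $m_j=\Psi_j^*\mu_{S^{T_j}\f^j}$ is a multiple of $\mu_{\f^j}$ written in the coordinate $\zeta$, and $m_j\to m=\Psi^*\mu_{\f^\infty}$.

Let $\alpha,\beta\in\Supp m$. We choose $\alpha_j,\beta_j\in\Supp m_j$ converging to $\alpha,\beta$. For large $j$, homogeneity gives a map $\tau_j$ sending $z_j+s_j\alpha_j$ to $z_j+s_j\beta_j$. We put
\[
A_j(\zeta)=s_j^{-1}\bigl(\tau_j(z_j+s_j\zeta)-z_j\bigr).
\]
Then $A_j(\alpha_j)=\beta_j$ and $A_j^*m_j=m_j$. By Cauchy's estimates, $\eta\leq|A_j'(\alpha_j)|\leq3/\eta$, and $A_j''\to0$ on compact sets. So a subsequence converges to a non-constant affine map $A$ with $A(\alpha)=\beta$. Applying Lemma~\ref{lem:measure}(1) to $\Psi_j\circ A_j$, we get $A^*m=m$. This contradicts Lemma~\ref{lem:deck}.

The last assertion follows from Lemma~\ref{lem:flat}(1).
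\end{proof}

\section{Curves with small points, I}\label{sec:curves1}

We call a curve \emph{special} for $(\f,\g)$ if it has dense small points for $\hh_\f(x)+\hh_\g(y)$. If $C$ is special for $(\f,\g)$, then $C_{n,m}$ is special for $(S^n\f,S^m\g)$ by \eqref{eqn:height}. We write $\pi_1,\pi_2$ for the two projections from the normalization of a curve, and \emph{genus} means geometric genus. In this section, we bound the degrees of special curves of bounded genus.

We begin with the argument of \cite{YZ} for common preperiodic points.

\begin{Lemma}\label{lem:proportional}
Let $C$ be special, and put $\lambda=b(C)/a(C)$. Then
\[
\hh_\g\circ\pi_2=\lambda\,\hh_\f\circ\pi_1,\qquad \pi_2^*\mu_\g=\lambda\,\pi_1^*\mu_\f .
\]
\end{Lemma}

\begin{proof}
We put $\overline L_1=\pi_1^*\overline L_\f$ and $\overline L_2=\pi_2^*\overline L_\g$. By Theorem~\ref{thm:known}(1), we have $(\overline L_1+\overline L_2)^2=0$. Both bundles are nef, so all the numbers $\overline L_i\cdot\overline L_j$ vanish. We apply Theorem~\ref{thm:known}(3) to $b(C)\overline L_1-a(C)\overline L_2$. Its curvature is zero and its height is constant. Evaluating at small points shows that the constant is zero.
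\end{proof}

\begin{Proposition}\label{prop:homog}
For each $\Lambda\geq1$ there is $\eta>0$ with the following property. Let $(\f^j,\g^j)\to(\f,\g)$, and let $C_j$ be a curve over $K$ which is special for $(\f^j,\g^j)$. Suppose that the genera of the $C_j$ are bounded, that $a_j=a(C_j)\to\infty$, and that $\lambda_j=b(C_j)/a(C_j)\in[1,\Lambda]$. Then $\f$ is $\eta$-homogeneous.
\end{Proposition}

\begin{proof}
The positive constants $r,r',c,\eta_1,\eta_2$ below depend only on $\calG$ and $\Lambda$. We pass to subsequences freely, and assume that $\lambda_j\to\lambda$.

\smallskip
{\bf Step 1}: We find a disc over which most branches of $C_j$ are single-valued.

By Lemma~\ref{lem:measure}(2), we choose a small $r$ such that every disc of radius $6r$ has mass at most $1/(100\Lambda)$ for all the measures attached to $\Omega$. There are $40$ points $p_i$, at mutual distances at least $6r$, with $\mu_\f(B(p_i,r))\geq2\eta_1$. Indeed, we can choose them one at a time: the complement of the discs $B(p_i,6r)$ already chosen has mass at least $3/5$, and it is covered by a bounded number of sets of diameter less than $r$.

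For large $j$, the total ramification of $\pi_1$ is at most $4a_j$. So it is at most $a_j/10$ over one of the disjoint discs $B(p_i,3r)$. We may assume that this disc is independent of $j$. We rotate the first coordinate so that it is $D=B(0,3r)$, and we put $D'=\overline{B(0,r)}$. A component of $\pi_1^{-1}(D)$ of degree $e\geq2$ carries ramification at least $e-1\geq e/2$. Hence $\pi_1$ has at least $4a_j/5$ holomorphic sections over $D$. We compose them with $\pi_2$, and call the resulting maps $\sigma:D\to\PP^1$ the \emph{branches} of $C_j$. By Lemma~\ref{lem:proportional},
\begin{equation}\label{eqn:branch}
\sigma^*\mu_{\g^j}=\lambda_j\,\mu_{\f^j}\quad\text{on $D$.}
\end{equation}

{\bf Step 2}: We pass to a limit of the branches.

Let $\calN$ be the set of holomorphic maps $\sigma:D\to\PP^1$ such that, for some $\g'\in\Omega$, the measure $\sigma^*\mu_{\g'}$ has mass at most $1/100$ on $D$ and at least $\eta_1$ on $D'$. Such a map omits a set of $\mu_{\g'}$-mass at least $99/100$, and hence three points at mutual distances at least $6r$. By Montel's theorem, $\calN$ is a normal family. By Lemma~\ref{lem:measure}(1) it is closed. Thus $\calN$ is compact, and it contains no constant map.

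For large $j$, the branches of $C_j$ lie in $\calN$. Let $P_j$ be the measure on $\calN$ which gives mass $1/a_j$ to each branch. We may assume that $P_j$ converges to a measure $P$, whose total mass lies in $[4/5,1]$. Every $\sigma\in\Supp P$ is a limit of branches, so \eqref{eqn:branch} gives
\begin{equation}\label{eqn:limit}
\sigma^*\mu_\g=\lambda\,\mu_\f\quad\text{on $D$.}
\end{equation}

\begin{Claim}\label{claim:dominated}
For every $x\in J_\f\cap D$, the image of $P$ under $\sigma\mapsto\sigma(x)$ is at most $\mu_\g$.
\end{Claim}

For all but finitely many $x$, the set $Y_x=\{y\mid(x,y)\in C_j\}$ has $a_j$ elements. We choose a finite Galois stable set $Z_j\subset\PP^1(\Kb)$ of such points, with $\#Z_j\geq j$ and $\hh_{\f^j}\leq1/j$ on $Z_j$. By Lemma~\ref{lem:proportional}, we have $\hh_{\g^j}\leq\Lambda/j$ on $Y_x$ for $x\in Z_j$. We apply Proposition~\ref{prop:equi} to the single set $Z_j$, and then to the family $(Y_x)_{x\in Z_j}$. This gives $[Z_j]\to\mu_\f$ and, for every continuous $\psi\geq0$,
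\begin{equation}\label{eqn:fibers}
\int\Bigl|\int\psi\,d[Y_x]-\int\psi\,d\mu_\g\Bigr|\,d[Z_j](x)\to0 .
\end{equation}
The functions $\Phi_j(x)=\int\psi(\sigma(x))\,dP_j(\sigma)$ are locally equicontinuous on $D$, so they converge locally uniformly to $\Phi(x)=\int\psi(\sigma(x))\,dP(\sigma)$. On $Z_j\cap D$ we have $\Phi_j(x)\leq\int\psi\,d[Y_x]$. By \eqref{eqn:fibers}, we get $\Phi\leq\int\psi\,d\mu_\g$ at $\mu_\f$-almost every point of $D$. By continuity this holds on all of $J_\f\cap D$, which proves the claim.

\smallskip
{\bf Step 3}: We construct the maps $\tau$.

We write $\Vert\sigma'\Vert$ for the spherical derivative. There is $c>0$ such that
\[
\mu_\f\bigl(\{x\in D'\mid\Vert\sigma'(x)\Vert<2c\}\bigr)\leq\eta_1/10\qquad(\sigma\in\calN),
\]
and $c$ can be chosen independently of $\f$ and of the rotation. Indeed, if $\sigma_l\to\sigma$ in $\calN$ and $c_l\to0$, then the corresponding sets shrink to the finitely many critical points of $\sigma$ in $D'$, and Lemma~\ref{lem:measure}(2) applies.

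By Fubini's theorem, the points $x\in D'$ with $P(\Vert\sigma'(x)\Vert<2c)\leq1/5$ form a set of $\mu_\f$-mass at least $\eta_1/2$. By compactness of $\calN$, we choose $r'\leq r/3$ such that, for every $\sigma\in\calN$, the function $\Vert\sigma'\Vert$ varies by at most $c$ on each disc of radius $3r'$ centered in $D'$. Covering the above set by a bounded number of sets of diameter less than $r'$, we find a point $x_0$ in it with $\mu_\f(B(x_0,r'))\geq\eta_2$.

For $x\in J_\f\cap B(x_0,3r')$, the compact set
\[
\calN_x=\{\sigma\in\Supp P\mid\Vert\sigma'(x)\Vert\geq c\}
\]
has $P$-mass at least $3/5$. By Claim~\ref{claim:dominated}, the set $\{\sigma(x)\mid\sigma\in\calN_x\}$ has $\mu_\g$-mass at least $3/5$. Any two such sets meet. Thus, for $x,x'\in J_\f\cap B(x_0,3r')$, there are $\sigma_1\in\calN_x$ and $\sigma_2\in\calN_{x'}$ with $\sigma_1(x)=\sigma_2(x')$.

The germ $\tau=\sigma_2^{-1}\circ\sigma_1$ sends $x$ to $x'$, and it preserves $\mu_\f$ by \eqref{eqn:limit}. Since $\calN$ is compact and both derivatives are at least $c$, the map $\tau$ is defined and injective on a disc of fixed radius about $x$, it maps this disc into $B(x',r)$, and $\Vert\tau'(x)\Vert$ is bounded below. Rotating $x_0$ to the origin, we obtain the assertion.
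\end{proof}

\begin{Theorem}\label{thm:degree}
Given $\gamma$, $\Lambda$ and $L$, there are $T$ and $k$ with the following property. Let $C$ be a curve over $K$ of genus at most $\gamma$, with $a(C)>k$ and $1\leq b(C)/a(C)\leq\Lambda$. If $C$ is special for $(\f,\g)$, then $(f_{T+1},\ldots,f_{T+L})$ is flat.
\end{Theorem}

\begin{proof}
We take $\eta$ from Proposition~\ref{prop:homog}, and $T=T_0$ from Proposition~\ref{prop:zoom}. If no $k$ works, there are counterexamples $(\f^j,\g^j,C_j)$ with $a(C_j)\to\infty$ and $(\f^j,\g^j)\to(\f,\g)$. Then $\f$ is $\eta$-homogeneous, so $(f_{T+1},\ldots,f_{T+L})$ is flat. But $\f^j$ has the same first $T+L$ terms as $\f$ for large $j$, which is a contradiction.
\end{proof}

\section{Curves with small points, II}\label{sec:curves2}

In this section, we prove Theorem~\ref{thm:A}.

\begin{Lemma}\label{lem:northcott}
Given $k$ and $H$, there are only finitely many curves $C$ over $K$ with $a(C),b(C)\leq k$ which contain more than $2k^2$ algebraic points with $h(x)+h(y)\leq H$.
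\end{Lemma}

\begin{proof}
The self-intersection of $C$ is at most $2k^2$. So, up to a scalar, the equation of $C$ is the only form of its bidegree which vanishes at $2k^2+1$ of these points. By Cramer's rule, its coefficient vector has bounded height, and Northcott's theorem applies.
\end{proof}

To keep the two degrees comparable, we run the two sequences at different speeds. For a curve $C$, let $m(n)$ be the least $m\geq0$ with $b(C)d_m(\g)\geq a(C)d_n(\f)$. We put $C_n=C_{n,m(n)}$ and $\delta_n=\deg(C\to C_n)$. Then $m(n)$ and $\delta_n$ are non-decreasing, $m(n)\to\infty$, and the genus of $C_n$ is at most that of $C$. Moreover,
\begin{equation}\label{eqn:degrees}
a(C_n)=\frac{a(C)\,d_n(\f)}{\delta_n},\qquad b(C_n)=\frac{b(C)\,d_{m(n)}(\g)}{\delta_n},
\end{equation}
and hence
\begin{equation}\label{eqn:ratio}
1\leq b(C_n)/a(C_n)\leq\max\{d,b(C)\}.
\end{equation}

\begin{Theorem}\label{thm:curves}
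Suppose that $\f$ and $\g$ are not both exceptional. For a curve $C$, the following are equivalent\textup{:}
\begin{enumerate}
\item[(i)] $C$ is special\textup{;}
\item[(ii)] $b(C)\,\hh_\f(x)=a(C)\,\hh_\g(y)$ for all $(x,y)\in C(\Kb)$\textup{;}
\item[(iii)] there are $n_j,m_j\to\infty$ such that $C_{n_j,m_j}$ is independent of $j$\textup{;}
\item[(iv)] $\Delta(C)=\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By symmetry, we assume that $\f$ is not exceptional. We enlarge $K$ so that $C$ is defined over $K$. Lemma~\ref{lem:proportional} shows that (i) implies (ii). The converse holds because $\{\hh_\f\leq\varepsilon\}$ is infinite.

Assume (i). We apply Theorem~\ref{thm:degree} with $\gamma$ the genus of $C$, with $\Lambda=\max\{d,b(C)\}$, and with $L=6$. By Lemma~\ref{lem:flat}(1), there are infinitely many $n$ for which $(f_{n+T+1},\ldots,f_{n+T+6})$ is not flat. The curve $C_n$ is special for $(S^n\f,S^{m(n)}\g)$, so for these $n$ we get $a(C_n)\leq k$ and $b(C_n)\leq\Lambda k$. By \eqref{eqn:height}, each $C_n$ has infinitely many points with $h(x)+h(y)\leq2c_0+1$. Now Lemma~\ref{lem:northcott} gives (iii).

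Since $\deg(C\to C_{n,m})=a(C)d_n(\f)/a(C_{n,m})$, (iii) implies (iv).

Assume (iv). Let $W_n$ be the normalization of $C_{n,n}$, and $\phi_n:W_0\to W_n$ the induced map. Then $\deg\phi_n\to\infty$. Let $R\subset W_0(\Kb)$ be the set of points at which some $\phi_n$ is ramified.

\begin{Claim}
$R$ is infinite.
\end{Claim}

Suppose that $R$ is finite. The genus of $W_n$ is eventually constant, and then it is $0$ or $1$ by the Riemann--Hurwitz formula. We fix $n$ in this range with $\deg\phi_n>3\,\#R+2\gamma$.

If the genus is $1$, then for $l\geq n$ the map $W_n\to W_l$ is the quotient by a finite group $A_l$ of translations. Suppose that the genus is $0$. If $q$ is a critical point of some $W_n\to W_l$, then $\phi_n^{-1}(q)\subset R$, so the ramification of $\phi_n$ over $q$ is at least $\deg\phi_n-\#R$. The total ramification of $\phi_n$ is $2\deg\phi_n+2\gamma-2$, so there are at most two such points $q$. We place them at $0$ and $\infty$. Then $W_n\to W_l$ is the quotient by a finite group $A_l$ of rotations.

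Replacing $(\f,\g,C)$ by $(S^n\f,S^n\g,C_{n,n})$ for the rest of the proof of the claim, we assume that $n=0$. The closure $A$ of the increasing union of the $A_l$ is a compact abelian Lie group of dimension $1$ or $2$. By \eqref{eqn:measure}, the measure $\pi_1^*\mu_\f$ is a pull-back from each $W_l$, so it is invariant under $A$.

We choose a point of $W_l(\Kb)$ which is not a branch value of $\phi_l$ and whose first coordinate is a root of unity. Let $Z_l$ be its Galois orbit. The sets $\pi_1(\phi_l^{-1}(z))$ for $z\in Z_l$ have the same cardinality, which is at least $\deg\phi_l/a(C)$, and $\hh_\f\leq c_0/d_l(\f)$ on them. By Proposition~\ref{prop:equi}, there are $p_l\in W_0(\CC)$ with $[\pi_1(A_lp_l)]\to\mu_\f$. If $p$ is a limit point of the $p_l$, then $J_\f\subset\pi_1(Ap)$.

We deduce that some orbit of the identity component $A^0$ is open in $\Supp\pi_1^*\mu_\f$. This is clear if $\dim A=2$. If $\dim A=1$, the support lies in $\pi_1^{-1}(\pi_1(Ap))$, which has $\sigma$-finite length. So it consists of countably many orbits of $A^0$, and Baire's theorem applies. The open orbit is not a point, as there are no atoms. We choose a point on it at which $\pi_1$ is unramified, and transport the elements of $A^0$ near the identity by $\pi_1$. This shows that $\f$ is $\eta$-homogeneous for some $\eta>0$, contrary to Proposition~\ref{prop:zoom}. The claim is proved.

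Let $p\in R$ be a point at which $\pi_1$ and $\pi_2$ are unramified. Since $f_{[n]}\circ\pi_1$ factors through $\phi_n$, the point $x=\pi_1(p)$ is critical for some $f_{[n]}$. So $f_{[i]}(x)$ is a critical point of $f_{i+1}$ for some $i\geq0$, and \eqref{eqn:height} gives $\hh_\f(x)=O(2^{-i})$. Each $i$ occurs for only finitely many $p$. The same holds for $\pi_2(p)$ and $\g$. Thus both heights tend to $0$ along any sequence of distinct points of $R$, and we get (i).
\end{proof}

The following consequence resembles Cobham's theorem on automatic sequences.

\begin{Corollary}
Let $p,q\geq2$ be multiplicatively independent integers. Suppose that every $\deg f_i$ is a power of $p$, and every $\deg g_i$ is a power of $q$. If some curve is special for $(\f,\g)$, then both sequences are exceptional.
\end{Corollary}

\begin{proof}
Otherwise (iii) holds. Then $d_{n_j}(\f)/d_{m_j}(\g)$ is independent of $j$, which is impossible.
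\end{proof}

\begin{Example}
The hypothesis of Theorem~\ref{thm:curves} cannot be dropped. For the constant sequences $z^2$ and $z^3$, the diagonal is special and has $\Delta=1$. If both sequences are constantly $z^2$, the line $y=2x$ has $\Delta=\infty$ and is not special.
\end{Example}

\begin{Example}\label{eg:recurrent}
We divide $\f$ into blocks. The $k$-th block consists of $z^2+1$, then $k$ copies of $z^2$, then $k$ copies of $z^3$. We define $\g$ in the same way, with the copies of $z^3$ before those of $z^2$. The compositions agree at the end of each block, so $\hh_\f=\hh_\g$ and the diagonal $C$ is special. The word consisting of $z^2+1$ and five copies of $z^2$ is not flat, since its first orbifold would have three points of weight $\infty$. So $\f$ is not exceptional. If $f_n$ is the last copy of $z^2$ in the $k$-th block, then for every $m$ we have $a(C_{n,m})\geq2^k$ or $b(C_{n,m})\geq3^k$. Thus $\{C_{n,m(n)}\}$ is infinite for any function $m(n)$.
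\end{Example}

\section{Uniform bounds}\label{sec:uniform}

In this section, we assume that the semigroup $\Gamma$ generated by $\calG$ contains no exceptional map. By Lemma~\ref{lem:flat}(2), no sequence in $\Omega$ is exceptional. So, by Theorem~\ref{thm:curves}, $\Delta(C)$ is finite for every curve which is not special.

\begin{Theorem}\label{thm:uniform}
For each $e\geq1$ there are $\varepsilon,B>0$ such that, for all $\f,\g\in\Omega$ and every non-special curve $C$ over $K$ with $a(C),b(C)\leq e$,
\[
\#\Bigl\{(x,y)\in C(\Kb)\;\Bigm|\;\hh_\f(x)+\hh_\g(y)\leq\frac{\varepsilon}{\Delta(C)}\Bigr\}\leq B\,\Delta(C).
\]
\end{Theorem}

\begin{proof}
We put $\gamma=e^2$ and $\Lambda=\max\{d,e\}$, and take $L$ from Lemma~\ref{lem:flat}(2). Let $k\geq e$ be as in Theorem~\ref{thm:degree}. Let $\mathcal C$ be the set of curves $C'$ over $K$ of genus at most $\gamma$ with
\[
k<a(C')\leq dk,\qquad1\leq b(C')/a(C')\leq\Lambda .
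\]
No curve in $\mathcal C$ is special for any pair of sequences.

\begin{Claim}
There are $\varepsilon_0,B_0>0$ such that, for every pair of sequences, each curve in $\mathcal C$ has at most $B_0$ points of height at most $\varepsilon_0$.
\end{Claim}

Otherwise, for each $j$, some curve in $\mathcal C$ has more than $j$ points of height at most $1/j$ for some pair $(\f^j,\g^j)$. By \eqref{eqn:height} and Lemma~\ref{lem:northcott}, one curve $C'$ occurs for infinitely many $j$. We may assume that the corresponding pairs converge. Since their heights converge uniformly, $C'$ is special for the limit pair. This contradiction proves the claim.

Now let $C$ be as in the theorem, and put $\Delta=\Delta(C)$. Since $\delta_n\leq\Delta$, we see from \eqref{eqn:degrees} that $a(C_n)\to\infty$. We also have $a(C_0)\leq k$ and $a(C_{n+1})\leq d\,a(C_n)$. Let $n$ be the first index with $a(C_n)>k$. Then $C_n\in\mathcal C$ by \eqref{eqn:ratio}, and \eqref{eqn:degrees} shows that $d_n(\f)$ and $d_{m(n)}(\g)$ are at most $\Lambda dk\Delta$.

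We put $\varepsilon=\varepsilon_0/(\Lambda dk)$. By \eqref{eqn:height}, a point of $C$ of height at most $\varepsilon/\Delta$ is mapped to a point of $C_n$ of height at most $\varepsilon_0$ for $(S^n\f,S^{m(n)}\g)$. There are at most $B_0$ such points. Each of them has at most $a(C_n)\delta_n\leq dk\Delta$ preimages in $C$, as one sees on the normalizations. So we may take $B=dkB_0$.
\end{proof}

\begin{Corollary}\label{cor:prep}
There is $B$ such that, for all $F,G\in\Gamma$ with $\Prep(F)\neq\Prep(G)$,
\[
\#\bigl(\Prep(F)\cap\Prep(G)\bigr)\leq B\,\Delta(F,G)<\infty .
\]
\end{Corollary}

\begin{proof}
We write $F$ and $G$ as words in $\calG$, and repeat these words to get periodic sequences $\f$ and $\g$. Then $\hh_\f$ and $\hh_\g$ are the canonical heights of $F$ and $G$ in the sense of \cite{CS}, and their zeros are the preperiodic points. Let $C$ be the diagonal. It is not special, because $\hh_\f\neq\hh_\g$. The degree of $C\to C_{n,m}$ is $[\CC(z):\CC(f_{[n]},g_{[m]})]$, which is non-decreasing in $n$ and $m$. By L\"uroth's theorem, $\Delta(C)=\Delta(F,G)$. Now we apply Theorem~\ref{thm:uniform}.
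\end{proof}

\begin{Example}\label{eg:sharp}
Let $\calG$ consist of $\phi=z^2+10z$ and $\psi=z^2+11z$. Their finite critical values lie in $\{|z|\geq25\}$, where both maps at least double $|z|$. So no element of $\Gamma$ is postcritically finite, and in particular none is exceptional. Also, $0$ is not a critical value of any element of $\Gamma$.

We put $F=\phi^{n+1}$ and $G=\psi\circ\phi^n$. The $2^n$ points of $\phi^{-n}(0)$ are preperiodic for both maps. On the other hand, $\Delta(F,G)=2^n$. Otherwise two polynomials $U\circ\phi$ and $V\circ\psi$ would have a common polynomial right factor $H$ of degree at least $2$. The roots of a polynomial have the same mean as the roots of any such right factor, so the mean of the roots of $H$ would be both $-5$ and $-11/2$. Thus Corollary~\ref{cor:prep} is sharp up to the value of $B$.
\end{Example}

\begin{Question}
Does Corollary~\ref{cor:prep} hold for semigroups over $\CC$, with a constant that depends only on $d$ and on the length $L$ in Lemma~\ref{lem:flat}(2)?
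\end{Question}

\section{Subvarieties of $(\PP^1)^N$}\label{sec:higher}

In this section, we reduce the general case to the case of curves. The comparison of measures in the following proof is taken from \cite{GNY2}.

\begin{Proposition}\label{prop:hypersurface}
Let $s\geq3$, and let $H\subset(\PP^1)^s$ be an irreducible hypersurface such that, for each $i$, the projection $p_i:H\to(\PP^1)^{s-1}$ omitting $x_i$ is dominant. If $H$ has dense small points for $\sum_i\hh_{\f^i}(x_i)$, then every $\f^i$ is exceptional.
\end{Proposition}

\begin{proof}
We may assume that $H$ is defined over $K$. We write $\mu_i$, $J_i$ and $\overline L_i$ for the objects attached to $\f^i$ on the $i$-th factor. We put $M_i=p_i^*\bigl(\bigotimes_{l\neq i}\mu_l\bigr)$. This measure has mass $\deg p_i>0$, and it does not charge proper subvarieties of $H$, because the potentials are continuous.

We fix a generic sequence of points of $H$ whose heights tend to $0$. For positive integers $t_l$, we apply Theorem~\ref{thm:known}(2) to $\sum_lt_l\overline L_l$. The Galois orbits converge to the probability measure proportional to
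\[
\sum_i\Bigl(\prod_{l\neq i}t_l\Bigr)M_i .
\]
The limit does not depend on the $t_l$. Hence all the $M_i$ are proportional, and they have a common support $\Sigma$.

We choose a smooth point $\xi=(\xi_1,\ldots,\xi_s)\in\Sigma$ at which every $p_i$ is a local isomorphism. Near $\xi$ we have
\begin{equation}\label{eqn:support}
\Sigma=p_i^{-1}\Bigl(\prod_{l\neq i}J_l\Bigr)\qquad(1\leq i\leq s).
\end{equation}
In particular $\xi_l\in J_l$ for all $l$. We write $H$ near $\xi$ as $x_2=\sigma_w(x_1)$, where $w=(x_3,\ldots,x_s)$. The maps $\sigma_w$ depend holomorphically on $w$, and they are injective on a fixed disc about $\xi_1$. We have $M_1=\lambda M_2$ for some $\lambda>0$. By Fubini's theorem,
\begin{equation}\label{eqn:slice}
\sigma_w^*\mu_2=\lambda\,\mu_1
\end{equation}
for $\mu_3\otimes\cdots\otimes\mu_s$-almost every $w$ near $(\xi_3,\ldots,\xi_s)$. By Lemma~\ref{lem:measure}(1), this holds for every $w\in J_3\times\cdots\times J_s$ near that point.

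Let $x\in J_1$ be close to $\xi_1$. Since $p_3$ is a local isomorphism, there is a point $(x,\xi_2,w(x))\in H$ near $\xi$ which has $x_l=\xi_l$ for $l\geq4$. By \eqref{eqn:support} with $i=3$, it lies in $\Sigma$. By \eqref{eqn:support} with $i=2$, we get $w(x)\in J_3\times\cdots\times J_s$. So $\sigma_{w(x)}$ satisfies \eqref{eqn:slice} and sends $x$ to $\xi_2$.

For two such points $x$ and $x'$, the map $\tau=\sigma_{w(x')}^{-1}\circ\sigma_{w(x)}$ sends $x$ to $x'$ and preserves $\mu_1$. It is close to the identity on a fixed disc about $\xi_1$. Thus $\f^1$ is $\eta$-homogeneous for some $\eta>0$, and it is exceptional by Proposition~\ref{prop:zoom}. The same argument applies to each $\f^i$.
\end{proof}

\begin{Theorem}\label{thm:higher}
Let $\f^1,\ldots,\f^N\in\Omega$ be non-exceptional, and let $X\subset(\PP^1)^N$ be an irreducible subvariety over $\Kb$. Then $X$ has dense small points for $\sum_i\hh_{\f^i}(x_i)$ if and only if there is $I\subset\{1,\ldots,N\}$ with the following properties\textup{:}
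\begin{enumerate}
\item[(i)] the projection $X\to(\PP^1)^I$ is surjective\textup{;}
\item[(ii)] for each $j\notin I$, either $x_j$ is constant on $X$ and $\hh_{\f^j}(x_j)=0$, or there is $i\in I$ such that the image of $X$ under $(x_i,x_j)$ is a special curve for $(\f^i,\f^j)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose that $X$ has dense small points. Then so does each of its projections. In particular, a constant coordinate has height zero. A minimal algebraically dependent set of $s\geq3$ coordinates would give a hypersurface as in Proposition~\ref{prop:hypersurface}, so there is no such set. Let $I$ index a maximal algebraically independent set of coordinates. Then (i) holds. If $j\notin I$ and $x_j$ is not constant, a minimal dependent subset of $I\cup\{j\}$ has the form $\{i,j\}$. The image of $X$ under $(x_i,x_j)$ is then a curve with dense small points, and we get (ii).

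Conversely, assume (i) and (ii). Then $X\to(\PP^1)^I$ is finite and surjective. By Lemma~\ref{lem:proportional}, the height on $X$ is at most a constant times $\sum_{i\in I}\hh_{\f^i}(x_i)$. Since $(\PP^1)^I$ has dense small points, so does $X$.
\end{proof}

\end{document}
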